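# Counting Jenkins–Strebel differentials with Cayley's formula and the cotangent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, Eskin and Zorich computed the leading term of the number of one-layer lattice Jenkins–Strebel differentials on the sphere, using Kontsevich's theorem. They then evaluated a sum of products of zeta values over trees, using their formula for Masur–Veech volumes. We give short elementary proofs of both results. The first follows from Cayley's count of trees. The second follows from Lagrange inversion and the addition formula for the cotangent. Neither proof uses moduli spaces.

## 1. Introduction

The paper [AEZ1] has two main results: its Theorem 1.1 and its "main combinatorial identity". They are Theorems A and B below. Put

$$
I(t)=\sum_{b\ge0}\frac{t^b}{b!^2},\qquad
V_a(w_1,\dots,w_l)=a!\,[t^a]\prod_{i=1}^l I(tw_i^2)
=a!\sum_{b_1+\dots+b_l=a}\ \prod_{i=1}^l\frac{w_i^{2b_i}}{b_i!^2},
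\tag{1}
$$

and write $|w|=w_1+\dots+w_l$.

### The two theorems

A *layer* is a connected graph embedded in the oriented sphere, with positive edge lengths, whose vertices are trivalent or univalent. Loops and multiple edges are allowed. Layers are considered up to orientation-preserving homeomorphism. Univalent vertices are called *poles*. If there are $m$ trivalent vertices and $n$ poles, then there are $l=\frac{m-n}2+2$ faces. Set

$$a=\tfrac{m+n}{2}-1=l+n-3 .$$

For $w\in\mathbb Z_{>0}^l$, let $F_{m,n}(w)$ be the number of such layers with labelled vertices and faces, with edge lengths in $\frac12\mathbb Z$, and with face $i$ of perimeter $w_i$.

**Theorem A.** *Let $m,n\ge0$ be integers, not both zero, such that $m-n+2$ is even and nonnegative. If $a\ge1$, then, uniformly in $w\in\mathbb Z_{>0}^l$,*

$$
F_{m,n}(w)=\frac{m!}{a!}\sum_{b_1+\dots+b_l=a}\binom{a}{b_1,\dots,b_l}^2\prod_{i=1}^l w_i^{2b_i}+O(|w|^{2a-1}).
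$$

*The main term equals $m!\,V_a(w)$. If $a=0$, then $F_{m,n}(w)=m!$ exactly, except when $w_1=w_2$ for $(m,n)=(1,1)$, or when one $w_i$ is the sum of the other two for $(m,n)=(2,0)$.*

In the two exceptional cases an edge shrinks to length zero. Such degenerations are also disregarded in [AEZ1].

Now fix $K\ge1$. A *decorated tree* is a tree $T$ with $k\ge1$ edges and with integers $n_v\ge0$ at its vertices, such that

$$\sum_v n_v=K+4,\qquad a_v:=l_v+n_v-3\ge0,$$

where $l_v$ is the valence of $v$. Put $m_v=a_v+l_v-1$. Then $\sum a_v=K+1-k$ and $\sum m_v=K$. Attach variables $w_1,\dots,w_k$ to the edges, and let $\mathbf w_v$ be the list of those adjacent to $v$. Let $\mathcal Z$ be the linear map

$$
\mathcal Z:\ \prod_{i=1}^k w_i^{d_i}\longmapsto\frac{2}{(d_1+\dots+d_k+k-1)!}\prod_{i=1}^k d_i!\,\zeta(d_i+1).
$$

**Theorem B.** *For every $K\ge1$, summing over isomorphism classes of decorated trees,*

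$$
\sum_T\frac{2^k}{|\operatorname{Aut}T|}\,\frac{K!}{\prod_v m_v!}\,\frac{(K+4)!}{\prod_v n_v!}\;
\mathcal Z\Big(w_1\cdots w_k\prod_v m_v!\,V_{a_v}(\mathbf w_v)\Big)=\frac{\pi^{2K+2}}{2^{K-1}} .
\tag{2}
$$

### Previous proofs

In [AEZ1], Theorem A is deduced from Kontsevich's theorem [Ko], the genus-zero intersection numbers [Wi], and a recurrence that adds poles. Norbury [No] studied the same lattice counts by recursions.

The most elementary route that I know is through the exact formula of Bouttier, Guitter and Miermont [BGM] for planar tight maps, whose top-degree part is $V_a$. They derive it in two ways. One is by substitution from Tutte's slicings formula [Tu]. The other is by slice decomposition, with a further decomposition of annular maps in the unpointed case. There are also tree bijections for the related Weil–Petersson volumes, due to Budd, Meeusen and Zonneveld [BMZ] when there is a cusp and to Zonneveld [Zo] when there is none.

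All proofs of Theorem B that I know are indirect. They identify the left side of (2) with the Masur–Veech volume of the stratum $\mathcal Q(1^K,-1^{K+4})$, and compute that volume by other means:

- by Lyapunov exponents, the analytic Riemann–Roch theorem and Siegel–Veech constants [AEZ2];
- by intersection theory on compactified moduli spaces (Chen, Möller and Sauvaget [CMS]; Nguyen [Ng]).

Delecroix, Goujard, Zograf and Zorich [DGZZ, §1.4] call it "a challenge" to evaluate the sum directly.

### What is new

The statements are those of [AEZ1], with the error term in Theorem A made explicit. The contribution is the two proofs, which are independent of each other.

**Theorem A (Section 2).** The formula is read off term by term. In (1), the factor $a!$ counts plane trees, and the two factors $w_i^{b_i}/b_i!$ count the ascents and the descents of a distance function around face $i$.

The construction is the generic case of the distance bijection of Cori–Vauquelin–Schaeffer and Bouttier–Di Francesco–Guitter [BDG]. Its hyperbolic analogue, with two simplices at each node, is in [BMZ]. Two things make the proof shorter than the exact enumerations. Only generic layers are needed, so there are no ties to break. Also, layers without poles need no second bijection, because the recurrence of [AEZ1] can be run backwards. We do not obtain the exact lower-order terms of [BGM].

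**Theorem B (Section 3).** We evaluate the sum directly, by a short calculation with formal power series. To my knowledge this is the first direct evaluation, and it answers the challenge of [DGZZ]. Combined with the cylinder count in [AEZ1], it makes the formula $\operatorname{Vol}\mathcal Q_1(1^K,-1^{K+4})=\pi^{2K+2}/2^{K-1}$ a consequence of (2) rather than an input.

We use only textbook facts: basic properties of planar graphs and plane trees, Cayley's formula with prescribed degrees, the count of lattice points in a convex set, uniqueness of the Laplace transform, Lagrange inversion, and Euler's series for the cotangent.

## 2. Proof of Theorem A

Double all lengths, so that edge lengths are integers and face $i$ has perimeter $2w_i$.

A nontrivial orientation-preserving automorphism of a spherical map fixes exactly two cells, while a layer has $l+n\ge3$ labelled faces and poles. So there are no automorphisms even after we forget the labels of the trivalent vertices. We forget them from now on, and count $f_{l,n}=F_{m,n}/m!$. A layer has $2a+l$ edges.

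If $a=0$, the layer is one of the following:

- a segment, if $l=1$;
- a loop with a tail of length $|w_1-w_2|$, if $l=2$;
- a theta graph with edge lengths $w_i+w_j-w_k$, or a dumbbell with a bar of length $w_i-w_j-w_k$, if $l=3$.

Outside the stated exceptions there is exactly one layer for each $w$. From now on $a\ge1$.

### 2.1. Layers with a pole are trees

Assume $n\ge1$, and call the last pole $o$.

A *code* for $w$ is a plane tree $\tau$ on $a+2$ labelled nodes, with the following structure. There are $l$ *face nodes* and $n-1$ *pole nodes*, and the pole nodes are leaves. Each corner at a face node carries two positive integers, its *descent* and its *ascent*. At face node $i$ the descents sum to $w_i$, and so do the ascents.

Suppose that face node $i$ has degree $b_i+1$, so that $\sum b_i=a$. By Cayley's formula there are $a!/\prod b_i!$ trees with these degrees. Each has $\prod b_i!$ plane embeddings. So the number of codes is

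$$
a!\sum_{b_1+\dots+b_l=a}\ \prod_{i=1}^l\binom{w_i-1}{b_i}^2=V_a(w)+O(|w|^{2a-1}).
\tag{3}
$$

Walk around $\tau$. At each corner of a face node, go down by its descent and then up by its ascent. This defines a *height function* with slopes $\pm1$ on a circle of length $2|w|$, which we normalize to have minimum $0$. It has one local minimum for each corner at a face node. It has one local maximum for each pole node, and one for each side of each edge joining two face nodes.

Call a code *generic* if its local minima have distinct heights. Call a layer *generic* if every vertex is joined to $o$ by a unique shortest path.

**Lemma 1.** *For each $w$ there is an injection from generic layers to codes whose image contains all generic codes.*

*Proof.* Take a generic layer, and let $\delta$ be the distance from $o$. The shortest paths to the vertices form a spanning tree. On each remaining edge, $\delta$ has exactly one local maximum, which lies in the interior of the edge. Call these maxima, and the poles other than $o$, *peaks*. All faces have even perimeter, so all closed paths have even length. Hence $\delta$ is an integer at every peak.

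Place a node in each face and at each pole other than $o$. Through each interior peak, draw an edge joining the nodes of the two adjacent faces. Join each pole node to the node of its face. The edges dual to the complement of a spanning tree form a spanning tree of the dual graph, so we obtain a plane tree $\tau$.

At a trivalent vertex, $\delta$ decreases in only one of the three directions. So along the boundary of a face, the local maxima of $\delta$ occur exactly at the peaks. Between consecutive peaks the boundary makes one descent and then one ascent. Record their lengths at the corresponding corner of $\tau$. Around face $i$ the total descent equals the total ascent, and together they make $2w_i$. We have obtained a code.

Cut the layer at its interior peaks. This gives a plane metric tree $\Theta$, rooted at $o$. It lies in the disc $S^2\setminus\tau$, and its non-root leaves end on the boundary of that disc. The height function of the code is the contour function of $\Theta$, that is, the distance to the root along a walk around $\Theta$. A plane tree is recovered from its contour function by gluing each ascending step to the matching descending step. So the code determines $\Theta$ and the places where its leaves meet $\tau$. It therefore determines the layer.

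Conversely, take a generic code, and let $\Theta$ be the plane tree whose contour function is its height function. The local minima have distinct heights, so the root $o$ is univalent and all branch points are trivalent. Draw $\Theta$ in $S^2\setminus\tau$, ending each non-root leaf at the corresponding pole node or at the midpoint of the corresponding side of an edge. The result is a layer with one face around each face node, and face $i$ has perimeter $2w_i$.

The two leaves that meet on an edge of $\tau$ have the same height. Indeed, between them the walk visits all corners of the nodes on one side of that edge, and at each node the ascents and descents cancel. So height is well defined on the layer, and it changes at unit speed. It follows that the shortest paths from $o$ are exactly the ascending paths, which are the paths from the root in $\Theta$. The layer is therefore generic, and its code is the given one. ∎

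Non-generic objects are negligible. To see this, let $w$ vary subject to $|w|\le R$.

- The layers on a given graph are integer points of size $O(R)$ in $\mathbb R^{2a+l}$. In a non-generic layer, two distinct simple paths have equal length.
- The codes on a given tree are integer points of size $O(R)$ in a linear space of dimension $\sum_i(2b_i+1)=2a+l$. In a non-generic code, two minima have equal height. This linear condition is nontrivial, because one minimum can be lowered relative to all others by increasing its descent and ascent equally.

In both cases the non-generic objects lie on finitely many hyperplanes, so there are $O(R^{2a+l-1})$ of them. Lemma 1 and (3) give

$$
\sum_{|w|\le R}\big|f_{l,n}(w)-V_a(w)\big|=O(R^{2a+l-1})\qquad(n\ge1).
\tag{4}
$$

### 2.2. From the average to every $w$

The next lemma holds for all $n\ge0$.

**Lemma 2.** *There is a continuous function $U_{l,n}(w)=O(|w|^{2a})$ on $(0,\infty)^l$, homogeneous of degree $2a$, such that $f_{l,n}(w)=U_{l,n}(w)+O(|w|^{2a-1})$ for $w\in\mathbb Z_{>0}^l$.*

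*Proof.* It suffices to treat each of the finitely many underlying graphs separately. Let $A:\mathbb R^{2a+l}\to\mathbb R^l$ send edge lengths to half-perimeters.

To each corner $\kappa$ attach an integer vector $\xi_\kappa$, as follows. At a pole with edge $e$, put $\xi_\kappa=e$. At a trivalent vertex, put $\xi_\kappa=e+e'-e''$, where $e,e'$ border $\kappa$ and $e''$ is opposite to it. Then $A\xi_\kappa$ is the basis vector of the face containing $\kappa$. Choosing a corner $\kappa_i$ in each face, we get

$$A^{-1}(w)=\sum_i w_i\xi_{\kappa_i}+\ker A .$$

This fibre has dimension $2a$. For integer $w$, its integer points form a translate of one fixed lattice in $\ker A$. The positive part of the fibre is a convex polytope of diameter $O(|w|)$. So its number of integer points is its volume, normalized by that lattice, plus $O(|w|^{2a-1})$. The volume is homogeneous of degree $2a$ and is $O(|w|^{2a})$.

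By dominated convergence, the volume is continuous at $w$ unless the length $\ell_e$ of some edge vanishes identically on $A^{-1}(w)$. Suppose that it does. Then $e$ is not a loop, since a loop bounds a face $i$ by itself and has length $2w_i>0$. Hence $\ell_e(\xi_\kappa)=\pm1$ for the corners at the two ends of $e$, and $\ell_e(\xi_\kappa)=0$ for all other corners.

Since $\ell_e$ vanishes on $\ker A$, the value $\ell_e(\xi_\kappa)$ depends only on the face of $\kappa$. Adjacent vertices share a face, so every neighbour of an end of $e$ is itself an end of $e$. Thus $m+n=2$, contradicting $a\ge1$. ∎

Let $n\ge1$. Divide (4) by $R^{2a+l}$ and let $R\to\infty$. By Lemma 2 we get $\int_{|w|\le1}|U_{l,n}-V_a|\,dw=0$. So $U_{l,n}=V_a$ by continuity. This proves Theorem A for $n\ge1$.

### 2.3. Layers without poles

Now let $n=0$, so that $l=a+3\ge4$. Take a layer with $l$ faces and one pole, lying in face $i$. Delete the edge of the pole and erase the resulting bivalent vertex. This leaves a layer without poles, in which face $i$ has half-perimeter $r<w_i$.

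To reverse the operation, attach an edge of length $w_i-r$ at any of the $2r$ integer points of the boundary of face $i$, other than its corners. Hence

$$
f_{l,1}(w)=\sum_{i=1}^l\ \sum_{r=1}^{w_i-1}\big(2r+O(1)\big)\,f_{l,0}(w_1,\dots,r,\dots,w_l),
$$

with $r$ in position $i$. Replace $w$ by $Rw$, let $R\to\infty$, and use the case $n=1$. We obtain

$$
V_{a+1}(w)=\sum_{i=1}^l\int_0^{w_i}U_{l,0}(w_1,\dots,r,\dots,w_l)\,2r\,dr .
\tag{5}
$$

This holds for integer $w$, and so for all $w\in(0,\infty)^l$ by homogeneity and continuity.

Take Laplace transforms in the variables $w_i^2$, with dual variables $s_i$, and put $\sigma=\sum_i1/s_i$. By (1) and the multinomial theorem,

$$\widehat V_a=\frac{\sigma^a}{s_1\cdots s_l}.$$

Equation (5) says that $\widehat V_{a+1}=\sigma\,\widehat U_{l,0}$. Hence $\widehat U_{l,0}=\widehat V_a$, and so $U_{l,0}=V_a$. Theorem A is proved. ∎

## 3. Proof of Theorem B

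Let $\rho(dw)=2w\,dw/(e^w-1)$ on $(0,\infty)$. Its moments are

$$\int w^d\,\rho(dw)=2\,(d+1)!\,\zeta(d+2). \tag{6}$$

A *stable tree* is a tree with labelled legs (half-edges) attached to its vertices, such that each vertex $v$ meets $N_v\ge3$ edges and legs in total. For $n\ge3$ put

$$
S_n=\sum_{\substack{\text{stable trees}\\ \text{with } n\text{ legs}}}\ \int\prod_v V_{N_v-3}(\mathbf w_v)\prod_{\text{edges }e}\rho(dw_e),
$$

where the variable on every leg is $0$. The tree without edges contributes $1$ if $n=3$, and $0$ otherwise.

View the decoration $n_v$ as a number of legs at $v$. A decorated tree $T$ then gives $(K+4)!/(|\operatorname{Aut}T|\prod n_v!)$ stable trees. Indeed, every leaf of $T$ carries legs, so $\operatorname{Aut}T$ acts freely on the ways to distribute the labels.

The argument of $\mathcal Z$ in (2) is homogeneous of degree $2K+2-k$. By (6), the left side of (2) is therefore $\frac{2\,K!}{(2K+1)!}S_{K+4}$. Since $(2K+1)!=2^KK!\,(2K+1)!!$, Theorem B follows from the case $j=K+1$ of

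$$
S_{j+3}=(2j-1)!!\;\pi^{2j}\qquad(j\ge0).
\tag{7}
$$

We prove (7). All series below are formal.

### 3.1. The generating function

Let $S_n(w)$ be the same sum as $S_n$, with the variable $w$ in place of $0$ on the first leg. Define

$$
G(w)=\sum_{n\ge2}S_{n+1}(w)\frac{x^n}{n!},\qquad Y(w)=\partial_xG(w),\qquad M=Y(0)=\sum_{n\ge1}S_{n+2}\frac{x^n}{n!}.
$$

We will compute $[w^2]\,Y$ in two ways.

The vertex carrying the first leg has $j\ge2$ other branches. Each is either a leg or an edge leading to a smaller stable tree. By (1),

$$
G(w)=\sum_{j\ge2}\frac{(j-2)!}{j!}\,[t^{j-2}]\,I(tw^2)\,\phi(t)^j,
\qquad \phi(t)=x+\int I(ts^2)\,G(s)\,\rho(ds).
$$

Put $h=\partial_x\phi$. Since $x$ divides $\phi$, there is a unique $u\in x\mathbb R[[x]]$ with $u=\phi(u)$. Lagrange inversion states that, for every power series $H$,

$$H(u)-H(0)=\sum_{j\ge1}\frac1j\,[t^{j-1}]\,H'(t)\,\phi(t)^j.$$

Differentiating $G$ and $\phi$ with respect to $x$ therefore gives

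$$
Y(w)=\sum_{j\ge1}\frac1j[t^{j-1}]\,h(t)I(tw^2)\phi(t)^j=\int_0^u h(t)\,I(tw^2)\,dt,
\tag{8}
$$

$$
h(t)=1+\int I(ts^2)\,Y(s)\,\rho(ds).
\tag{9}
$$

Define two $\mathbb R[[x]]$-linear operations on power series in $y$, acting termwise, by

$$
\langle y^{2b}\rangle_t=\binom{2b}{b}t^b,\qquad \langle y^{2b+1}\rangle_t=0,\qquad L(p)=\int_0^u h(t)\,\langle p\rangle_t\,dt .
$$

Since $L(y^{2b})$ is divisible by $x^{b+1}$, the operation $L$ is well defined on power series. We write $L_z$ when it acts on a variable $z$.

We have $\langle\cosh wy\rangle_t=I(tw^2)$. So (8) says that $Y(w)=L(\cosh wy)$, and in particular

$$
L(1)=M,\qquad L(y^2)=2\,[w^2]\,Y .
\tag{10}
$$

Next, recall Euler's series

$$
c(y):=\frac1y-\pi\cot\pi y=2\sum_{b\ge0}\zeta(2b+2)\,y^{2b+1}.
$$

By (6), $\int\cosh(sy)\,\rho(ds)=c'(y)$. Both operations annihilate odd series, so

$$I(ts^2)\,Y(s)=\big\langle L_z\cosh\big(s(y-z)\big)\big\rangle_t .$$

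Thus (9) becomes

$$
h(t)=\langle 1+Q'(y)\rangle_t,\qquad\text{where } Q(y)=L_z\,c(y-z).
\tag{11}
$$

The series $Q$ is odd in $y$.

### 3.2. A quadratic identity

The next lemma is a formal version of the classical solution of the planar loop equation of a matrix model; compare [BIZ].

**Lemma 3.** *Let $P(y)$ be any odd series, and let $L(p)=\int_0^u\langle P'\rangle_t\,\langle p\rangle_t\,dt$. Then, for every odd series $p$,*

$$
L(pP)=L_yL_z\,\frac{p(y)-p(z)}{y-z}.
$$

*Proof.* Treat $u$ as an independent variable. Both sides vanish at $u=0$. Their derivatives with respect to $u$ are $\langle P'\rangle_u$ times the two sides of

$$
\langle pP\rangle_u=2\Big\langle L_z\frac{p(y)-p(z)}{y-z}\Big\rangle_u .
$$

So it suffices to prove this identity, which is bilinear in $p$ and $P$. For $p=y^{2r+1}$ and $P=y^{2b+1}$ it reads

$$
\binom{2b+2r+2}{b+r+1}=2(2b+1)\binom{2b}{b}\sum_{j=0}^r\binom{2j}{j}\binom{2r-2j}{r-j}\frac1{b+j+1}.
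$$

After division by $2(2b+1)\binom{2b}b$, the left side becomes

$$
\frac{2^r\,(2b+3)(2b+5)\cdots(2b+2r+1)}{(b+1)(b+2)\cdots(b+r+1)} .
$$

This rational function of $b$ vanishes at infinity. Its poles are simple, and for $0\le j\le r$ its residue at $b=-j-1$ is

$$
\frac{2^r\,(2j-1)!!\,(2r-2j-1)!!}{j!\,(r-j)!}=\binom{2j}{j}\binom{2r-2j}{r-j}.
$$

The identity is therefore its partial fraction expansion. ∎

### 3.3. First computation: the cotangent

By (11), Lemma 3 applies to our $L$ with $P=y+Q$. Take $p=y-Q$. This gives

$$
L(y^2)-L(Q^2)=M^2-L_yL_z\frac{Q(y)-Q(z)}{y-z}.
$$

Introduce three variables, and put $\alpha=y_1-y_2$, $\beta=y_2-y_3$, $\gamma=y_3-y_1$. Substituting the definition of $Q$ and using that $c$ is odd, we get

$$
\begin{aligned}
M^2-L(y^2)&=L_{y_1}L_{y_2}\frac{Q(y_1)-Q(y_2)}{y_1-y_2}-L_{y_3}\big(Q(y_3)^2\big)\\
&=L_{y_1}L_{y_2}L_{y_3}\Big[c(\beta)c(\gamma)-\frac{c(\beta)+c(\gamma)}{\alpha}\Big].
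\end{aligned}
$$

The bracket is a power series in $y_1,y_2,y_3$. We may replace it by its average over the three cyclic permutations of these variables.

Since $\alpha+\beta+\gamma=0$, we have $\sum_{\rm cyc}\frac1{\beta\gamma}=0$. So the cyclic sum of the bracket equals

$$
\sum_{\rm cyc}\Big(\frac1\beta-c(\beta)\Big)\Big(\frac1\gamma-c(\gamma)\Big)
=\pi^2\sum_{\rm cyc}\cot\pi\beta\,\cot\pi\gamma=\pi^2,
$$

by the addition formula for the cotangent. Hence $M^2-L(y^2)=\pi^2M^3/3$. By (10),

$$
[w^2]\,Y=\frac{M^2}{2}-\frac{\pi^2M^3}{6}.
\tag{12}
$$

### 3.4. Second computation: deleting a leg

Definition (1) gives $[w^2]\,V_0=0$ and, for $N\ge3$,

$$
[w^2]\,V_{N-2}(w,w_1,\dots,w_N)=(N-2)\,V_{N-3}(w_1,\dots,w_N).
$$

(This is the dilaton equation of [Wi].) So a tree contributes to $[w^2]\,S_{n+1}(w)$ only if it remains stable when its first leg is deleted. Conversely, attaching that leg at a vertex $v$ of a stable tree with $n$ legs, and taking the coefficient of $w^2$, multiplies the weight of the tree by $N_v-2$.

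Since $\sum_v(N_v-2)=n-2$, we get $[w^2]\,S_{n+1}(w)=(n-2)S_n$ for $n\ge3$. Therefore, with $M'=\partial_xM$,

$$
\partial_x\,[w^2]\,Y=\sum_{n\ge1}n\,S_{n+2}\frac{x^n}{n!}=xM'.
\tag{13}
$$

Differentiate (12), compare with (13), and cancel the invertible series $M'=1+\cdots$. This gives

$$
x=M-\frac{\pi^2}{2}M^2 .
$$

As $M$ has no constant term, $M=\big(1-\sqrt{1-2\pi^2x}\big)/\pi^2$. Hence

$$
\sum_{j\ge0}S_{j+3}\frac{x^j}{j!}=M'=\frac1{\sqrt{1-2\pi^2x}}=\sum_{j\ge0}(2j-1)!!\,\pi^{2j}\frac{x^j}{j!}.
$$

This is (7), and Theorem B is proved. ∎

**Remark (not used in the proof).** Equation (11) says that $L$ is, formally, integration against the equilibrium measure of particles in a quadratic potential with pair interaction $(y-z)\sin\pi(y-z)$. The hyperbolic version of this ensemble was studied by Claeys and Wang [CW]. The three-term cotangent identity plays the same role in Section 3.3 as it does in Sutherland's model [Su].
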